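\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\half}[1]{\lfloor #1/2\rfloor}

\title[The optimal vanishing range for non $A$-adequate diagrams]{The optimal vanishing range for the colored Khovanov homology of non $A$-adequate diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee proved that the shifted $n$-colored Khovanov homology of a non $A$-adequate diagram vanishes in homological degrees below $n$. We show that it vanishes below $n^2$, and in fact below $en^2/2$, where $e\geq 2$ counts disjoint arcs cut off by loops in the all-$A$ state. We prove a companion bound in the quantum degree. Both bounds are optimal for every $e$ and $n$. It follows that twice the crossing number of a knot minus its Jones diameter takes exactly the following values: zero, and the rational numbers that are at least $2$.
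\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Each crossing of a link diagram $D$ has two smoothings, its $A$- and $B$-resolutions. Choose the $A$-resolution everywhere and draw a short segment in place of each crossing. The result is the \emph{all-$A$ state} $s_A(D)$, which consists of $|s_A(D)|$ disjoint circles and $c(D)$ disjoint segments. A segment with both ends on the same circle is a \emph{loop}.

\begin{defn}[\cite{LT88}]
The diagram $D$ is \emph{$A$-adequate} if $s_A(D)$ has no loop. It is \emph{adequate} if both $D$ and its mirror image $\overline D$ are $A$-adequate. A link is adequate if it has an adequate diagram.
\end{defn}

Let $J_K(q;n)$ be the colored Jones polynomial of the link $K$ represented by $D$. As in \cite{Lee18}, it is normalized so that the unknot has the value $(-1)^n(q^{n}+q^{n-2}+\dots+q^{-n})$. Its lowest exponent $d(n)$ is at least
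\[ h_n(D)=-\frac{n^2}{2}c(D)-n|s_A(D)|+\frac{n^2+2n}{2}\,\omega(D), \]
where $\omega(D)$ is the writhe. For an $A$-adequate diagram equality holds, and the lowest coefficients stabilize to a power series, the \emph{tail} \cite{Arm13, GL15}.

Rozansky \cite{Roz14a, Roz14b} categorified this stability. His \emph{shifted} colored Khovanov homology groups $\tH_{i,j}(D,n)$ satisfy
\begin{equation}\label{eq:euler}
J_K(q;n)=\pm q^{h_n(D)}\sum_{i,j}(-1)^jq^{i+j}\operatorname{rank}\tH_{i,j}(D,n).
\end{equation}
We call $i$ the homological degree and $i+j$ the quantum degree. For fixed $i$ the groups are independent of $n>i$, and their limit is the \emph{tail homology} of $D$. Rozansky conjectured that the limit is zero unless $D$ is $A$-adequate. Lee proved this in the following form.

\begin{thm}[\cite{Lee18}, \cite{Lee14}]\label{thm:lee}
If $D$ is not $A$-adequate, then $\tH_{i,*}(D,n)=0$ for $i<n$, and $d(n)\geq h_n(D)+2(n-1)$.
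\end{thm}

For the polynomial, Kalfagianni and Lee later showed that the gap grows quadratically, at a rate that depends on the diagram.

\begin{thm}[{\cite[Theorem 2.4]{KL23}}]\label{thm:KL}
If a knot diagram $D$ is not $A$-adequate, then there is a constant $p(D)>0$ such that $d(n)\geq h_n(D)+p(D)n^2-O(n)$.
\end{thm}

\subsection{Main result}
We find the best possible form of both theorems. The size of the gap is governed by the following count.

\begin{defn}
An \emph{ear} of $D$ is an arc of a circle of $s_A(D)$ whose endpoints are the two ends of a loop. Thus each loop has two ears. Let $e(D)$ be the largest number of ears with pairwise disjoint interiors, and let $\nu(D)$ be the number of circles that carry a loop. Put
\[ G_n(D)=e(D)\binom n2-\bigl(e(D)-2\nu(D)\bigr)\half{n}. \]
\end{defn}

We always have $e(D)\geq 2\nu(D)$. If $D$ is not $A$-adequate, then $\nu(D)\geq1$, so $e(D)\geq2$ and $G_n(D)\geq n^2-n$.

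\begin{thm}\label{thm:main}
For every link diagram $D$ and every $n\geq1$, the integral homology group $\tH_{i,j}(D,n)$ vanishes unless
\[ i\geq \frac{e(D)}2\,n^2\qquad\text{and}\qquad i+j\geq G_n(D). \]
Hence $d(n)\geq h_n(D)+G_n(D)$. In particular, if $D$ is not $A$-adequate, then
\[ \tH_{i,*}(D,n)=0\ \text{ for } i<n^2,\qquad\text{and}\qquad d(n)\geq h_n(D)+n^2-n. \]
\end{thm}

So the constant in Theorem \ref{thm:KL} can be taken to be $e(D)/2\geq 1$. Neither bound can be improved, for any color.

\begin{thm}\label{thm:sharp}\
\begin{enumerate}[(a)]
\item For each $e\geq2$ there is a diagram $D$ with $e(D)=e$ such that $\tH_{\lceil en^2/2\rceil,*}(D,n)\neq0$ for all $n\geq 1$.
\item For each $\nu\geq1$ and $e\geq2\nu$ there is a diagram $D$ with $e(D)=e$ and $\nu(D)=\nu$ such that $d(n)=h_n(D)+G_n(D)$ for all $n\geq1$.
\end{enumerate}
\end{thm}

The basic examples are the standard diagrams of the torus links $T(3,-e)$. The homological bound cannot be made to grow with the number of loops; see Remark \ref{rem:loops}. For an individual diagram the gap may be larger than our bound, and we do not address the existence of a tail at the true lowest degree.

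\subsection{Relation to the crossing number}
The \emph{Jones diameter} of a knot $K$ is
\[ jd_K=\limsup_{n\to\infty}\ 2n^{-2}\operatorname{span}_q J_K(q;n). \]
Kalfagianni and Lee \cite{KL23} deduced from Theorem \ref{thm:KL} that $jd_K\leq 2c(K)$ is an equality only for adequate knots, where $c(K)$ is the crossing number. Theorem \ref{thm:main} shows that a non-adequate knot misses equality by at least $2$. Combined with known examples, this determines all possible differences.

\begin{cor}\label{cor:diam}
Every diagram $D$ of a knot $K$ satisfies $jd_K\leq 2c(D)-e(D)-e(\overline D)$. In particular $jd_K\leq 2c(K)-2$ if $K$ is not adequate. Moreover,
\[ \{\,2c(K)-jd_K : K\text{ a knot}\,\}=\{0\}\cup\{r\in\Q: r\geq2\}. \]
\end{cor}

An application to the crossing number of connected sums is given in Corollary \ref{cor:sum}.

\subsection{Organization}
Section \ref{sec:background} fixes the gradings and reduces the problem to the ordinary Khovanov homology of twisted cables. Section \ref{sec:tools} shows that a cabled crossing raises the lowest homological degree by $n^2-k^2$ if a path around it meets only $2k$ strands. Section \ref{sec:proof} shows that blocking all narrower paths along an ear takes at least $k^2/2$ $B$-resolutions. Theorem \ref{thm:main} follows by adding these two contributions. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}, and the corollaries in Section \ref{sec:diam}.

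Several ideas come from earlier work. The plan of resolving the cable away from a loop and sorting the states by a number $k$ of through strands is Lee's \cite{Lee18}; she shows that at least $k$ $B$-resolutions are then needed. Quadratic counts of $B$-resolutions are used for the polynomial in \cite{LeeNA, KL23}. Pulling turnbacks through twists to estimate homological degrees is a technique of Rozansky \cite{Roz14a} and Willis \cite{Wil18}. What we add is an exact count, made along each ear separately, together with a way to untwist many loops at once in both gradings.

\section{Background}\label{sec:background}

\subsection{Gradings}
Diagrams are drawn on $S^2$. We use the conventions of \cite{Lee18}. The symbols $\bh$ and $\bq$ raise $i$ and $j$ by one. In the Khovanov complex of a diagram $E$, a state with $b$ $B$-resolutions lies in degree $i=b-c(E)/2$, and each of its circles contributes a factor $\bq+\bq^{-1}$. The differential changes a $B$-resolution to an $A$-resolution and preserves $i+j$. Write $H(E)$ for the homology and
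\[ \tH(E)=\bh^{c(E)/2}\bq^{|s_A(E)|}H(E) \]
for the shifted homology.

Orient $E$. A crossing is positive when its $A$-resolution respects the orientation. Let $c_\pm(E)$ be the numbers of positive and negative crossings. The group $Kh(\mathcal L)=\bh^{\omega(E)/2}\bq^{\omega(E)}H(E)$ is an invariant of the oriented link $\mathcal L$ represented by $E$ \cite{Kho00}. It is computed by the dual of the usual Khovanov complex, with $i$ and $i+j$ the usual homological and quantum degrees. Thus
\begin{equation}\label{eq:shift}
\tH(E)\cong \bh^{c_-(E)}\bq^{|s_A(E)|-\omega(E)}Kh(\mathcal L).
\end{equation}

\begin{defn}
A bigraded group is \emph{$(\lambda,\mu)$-bounded} if its part in degree $(i,j)$ vanishes unless $i\geq\lambda$ and $i+j\geq\mu$.
\end{defn}

\subsection{Twisted cables}
Let $b_1,b_2,\dots$ be the positive braid generators. The $A$-resolution of a positive braid word is the identity braid. Two positive words for the same braid are related by braid relations. Exchanging one for the other inside a diagram therefore preserves the link, $c_\pm$ and $|s_A|$, and by \eqref{eq:shift} it preserves $\tH$.

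Let $\Delta_n$ be the positive half twist on $n$ strands and let $F_n=\Delta_n^2$. Write $D^n_M$ for the blackboard $n$-cable of $D$ with $F_n^M$ inserted on each component. Rozansky's categorified Jones--Wenzl projector is the limit of the shifted complexes of the braids $F_n^M$, and it agrees with the $M$th of these in a range of homological degrees that grows with $M$. The only consequence we need is the following.

\begin{thm}[{\cite[Sections 1 and 2]{Roz14a}}]\label{thm:limit}
Fix $D$, $n$ and $i$. For all sufficiently large $M$ and all $j$, we have $\tH_{i,j}(D,n)\cong\tH_{i,j}(D^n_M)$.
\end{thm}

\section{Tools for estimating shifted homology}\label{sec:tools}

\subsection{Decomposition over states}
Let $Y$ be a set of crossings of a diagram $E$. For $\sigma\subseteq Y$, let $E_\sigma$ be obtained by giving the crossings of $\sigma$ the $B$-resolution and those of $Y\setminus\sigma$ the $A$-resolution. Put
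\[ \kappa(\sigma)=|\sigma|+|s_A(E)|-|s_A(E_\sigma)|. \]

\begin{lem}\label{lem:states}\
\begin{enumerate}[(a)]
\item If $\tau\subseteq\sigma$, then $0\leq\kappa(\tau)\leq\kappa(\sigma)$.
\item If $\tH(E_\sigma)$ is $(\lambda-|\sigma|,\mu-\kappa(\sigma))$-bounded for every $\sigma\subseteq Y$, then $\tH(E)$ is $(\lambda,\mu)$-bounded.
\item $\tH(E)$ is $(0,0)$-bounded.
\end{enumerate}
\end{lem}

\begin{proof}
Changing one resolution changes the number of circles by one, and $\kappa(\emptyset)=0$. This gives (a). Filter the shifted complex of $E$ by $|\sigma|$. The associated graded complex is the direct sum of the shifted complexes of the $E_\sigma$, multiplied by $\bh^{|\sigma|}\bq^{\kappa(\sigma)-|\sigma|}$. This gives (b). Part (c) is clear for a diagram without crossings, and it follows in general from (a) and (b) with $Y$ the set of all crossings.
\end{proof}

\subsection{Local transformations}

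\begin{lem}\label{lem:local}\
\begin{enumerate}[(a)]
\item Suppose that $E$ contains $b_p^m$, with its two strands joined at one end by a cap. Let $E'$ be obtained by deleting these $m$ crossings. Then $\tH(E)\cong\bh^m\bq^m\tH(E')$.
\item Suppose that $E$ contains $\Delta_{2n}$ followed by $n-k$ nested caps on the middle $2(n-k)$ strands. Let $E'$ be obtained by replacing this tangle with the same caps, followed by $\Delta_{2k}$ on the remaining strands. Then $\tH(E)\cong\bh^{n^2-k^2}\bq^{n-k}\tH(E')$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases $E$ and $E'$ represent the same link; in (b) this is because the nested caps are invariant under the half rotation. They also have the same all-$A$ circles. Orient them compatibly and apply \eqref{eq:shift}.

In (a) the two strands are oppositely oriented, so the $m$ deleted crossings are negative.

In (b), suppose that $n+t$ strands of $\Delta_{2n}$ point up and $n-t$ point down. Any two strands cross once, and the crossing is negative exactly when they are oppositely oriented. So $\Delta_{2n}$ has $n^2-t^2$ negative crossings, and its writhe is $\binom{2n}2-2(n^2-t^2)=2t^2-n$. Each cap removes one strand of each direction. Hence $\Delta_{2k}$ has $k^2-t^2$ negative crossings and writhe $2t^2-k$. Thus $c_-(E)-c_-(E')=n^2-k^2$ and $\omega(E')-\omega(E)=n-k$.
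\end{proof}

\subsection{Boxes and gates}
Fix $n,m\geq1$. A \emph{box} is a rectangle $Q\subset S^2$ that meets the diagram in a positive word for the $2n$-braid
\[ \beta=\Delta_{2n}\,(F_n^m\otimes F_n^m)=(F_n^m\otimes F_n^m)\,\Delta_{2n}. \]
Here $\otimes$ denotes placing braids side by side. The top and bottom of $Q$ are its \emph{ends}. Each end carries a left \emph{block} and a right block of $n$ points. The other two edges of $Q$ are its \emph{sides}.

A \emph{gate} for $Q$ is an embedded arc from the left side of $Q$ to the right side, with interior disjoint from $Q$, that meets the diagram transversally away from the crossings. The number of intersection points is even, since the gate can be closed up through $Q$ across $2n$ strands. Half of this number is the \emph{width} of the gate. Put
\[ U(k)=n(n+1)-k(k+1). \]

\begin{prop}\label{prop:gates}
Let $E$ have boxes $Q_1,\dots,Q_r$ with gates $\gamma_1,\dots,\gamma_r$ of widths $k_1,\dots,k_r\leq n$. Suppose that the sets $Q_s\cup\gamma_s$ are pairwise disjoint and that $m\geq rn^2$. Then $\tH(E)$ is
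\[ \Bigl(\,\sum_{s}(n^2-k_s^2),\ \sum_s U(k_s)\Bigr)\text{-bounded.} \]
\end{prop}

\begin{proof}
We use induction on $r$. The case $r=0$ is Lemma \ref{lem:states}(c).

The complement of each $Q_s\cup\gamma_s$ in $S^2$ consists of two open disks, one adjacent to each end of $Q_s$. Among these $2r$ disks choose one, $R$, that is minimal under inclusion. Say it belongs to $Q_r\cup\gamma_r$, and write $k=k_r$. No other $Q_s\cup\gamma_s$ lies in $R$, for then one of its two disks would lie in $R$ as well.

By Lemma \ref{lem:states}(a),(b), it suffices to prove the proposition for each diagram obtained by resolving all the crossings in $R$. These resolutions do not affect the boxes $Q_s$ or their gates. So assume that $R$ contains no crossings. Closed circles in $R$ are then split unknots, and we may move them out of the way of the local moves below. The arcs in $R$ have $2n$ endpoints on one end of $Q_r$ and $2k$ endpoints on $\gamma_r$. Hence at least $n-k$ arcs have both endpoints on $Q_r$. The points of $Q_r$ enclosed by such an arc are matched among themselves. There are two cases.

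\emph{Case 1: some arc has both endpoints in the same block.} Then an innermost such arc is a cap on two adjacent points of that block, say in positions $p$ and $p+1$ of the block. We can write $F_n=b_pw$ with $w$ positive. Since $F_n$ is central, $w$ commutes with $b_p$, and so $F_n^m=b_p^mw^m=w^mb_p^m$. We may therefore choose the word in $Q_r$ so that these $m$ crossings are next to the cap. By Lemmas \ref{lem:local}(a) and \ref{lem:states}(c), $\tH(E)$ is $(m,2m)$-bounded. This is enough, because $m\geq rn^2$ and $2m\geq rn(n+1)$.

\emph{Case 2: every arc with both endpoints on $Q_r$ joins the two blocks.} These arcs are then nested around the middle of the end of $Q_r$, and there are at least $n-k$ of them. Choose the word in $Q_r$ so that $\Delta_{2n}$ is at this end. Lemma \ref{lem:local}(b) gives
\[ \tH(E)\cong\bh^{n^2-k^2}\bq^{n-k}\tH(E'). \]
The diagram $E'$ differs from $E$ only in $Q_r\cup R$, so it still has the other $r-1$ boxes and gates. Since $(n^2-k^2)+(n-k)=U(k)$, the induction hypothesis for $E'$ completes the proof.
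\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $D$ and $n$, and write $e=e(D)$ and $\nu=\nu(D)$. Choose a family $\cA$ of $e$ ears with disjoint interiors, and let $L$ be the set of their loops. We identify loops with crossings of $D$. Each loop in $L$ has one or two ears in $\cA$. No end of a loop in $L$ lies in the interior of an ear in $\cA$, since otherwise two ears of $\cA$ would overlap. By maximality, each of the $\nu$ circles that carry a loop contains an ear of $\cA$.

\subsection{Placing the boxes}
Fix $m\geq\max(1,|L|n^2)$ and take any $M\geq|L|(2m+1)$. View a crossing of $D$ so that its $A$-resolution consists of two vertical arcs. Its cable is then a positive $2n$-braid $X$, and $X(\Delta_n\otimes\Delta_n)=\Delta_{2n}$.

Half twists slide along the cable $D^n_M$ by third Reidemeister moves. For each $\ell\in L$, slide $2m+1$ half twists up to the cabled crossing along each of its two strands. This forms a box $Q_\ell$. Leave the unused twists outside the boxes, and call the resulting diagram $E$. By \eqref{eq:shift}, $\tH(E)\cong\tH(D^n_M)$.

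Let $Y$ be the set of crossings of $E$ outside the boxes. The circles of $s_A(E)$ are $n$ parallel copies of each circle of $s_A(D)$. Every segment joins two adjacent strands of a positive braid. In particular, a segment that enters the strip between two consecutive copies runs across it from one copy to the other.

Let $\alpha\in\cA$ be an ear of $\ell$. The two vertical arcs of the $A$-resolution of $\ell$ lie on one embedded circle. The rest of this circle therefore consists of an arc joining their top endpoints and an arc joining their bottom endpoints, and these are the two ears of $\ell$. So $\alpha$ gives $n$ parallel arcs $\alpha_1,\dots,\alpha_n$ of $s_A(E)$, running from the left block to the right block at one end of $Q_\ell$. Their interiors meet no box. Number them so that $\alpha_1$ joins the leftmost point to the rightmost point.

For $1\leq p\leq n-1$, let \emph{lane $p$} of $\alpha$ be the strip between $\alpha_p$ and $\alpha_{p+1}$. Let \emph{lane $0$} be a thin strip along $\alpha_1$ that starts on the left side of $Q_\ell$ and finishes on its right side. Lanes of different ears in $\cA$ are disjoint.

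\subsection{Triangles of $B$-resolutions}
Fix $\sigma\subseteq Y$. A \emph{mark} is a passage of a segment of $\sigma$ across a lane. A mark in lane $p\geq1$ is a whole segment. A mark in lane $0$ is one end of a segment, attached to $\alpha_1$.

Straighten the lanes of $\alpha$ so that they run from left to right and the marks are vertical, with distinct horizontal positions. Order the marks by position. In $E_\sigma$ each mark is replaced by two strands that cross its lane. Away from the marks, a path along a lane misses $E_\sigma$, and a step into an adjacent lane meets $E_\sigma$ once.

\begin{defn}
A \emph{triangle of size $k$} on $\alpha$, where $0\leq k\leq n$, is a family of marks $x_{p,s}$ indexed by $p\geq0$, $s\geq1$, $p+s\leq k$, such that $x_{p,s}$ is in lane $p$ and
\[ x_{p,s}<x_{p+1,s}<x_{p,s+1}\qquad\text{whenever } p+s<k. \]
See Figure \ref{fig:triangle}. Let $k_\alpha$ be the largest size of a triangle on $\alpha$.
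\end{defn}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.0,yscale=0.65]
\foreach \num in {1,2,3,4}{\draw[thick] (1,{1-\num}) node[left]{$\alpha_{\num}$} -- (9.4,{1-\num});}
\foreach \lane/\num in {0/1,0/2,0/3,0/4,1/1,1/2,1/3,2/1,2/2,3/1}{
\draw[dashed] ({\lane+2*\num},{1-\lane}) -- ({\lane+2*\num},{-\lane}) node[midway,right]{\scriptsize $x_{\lane,\num}$};}
\end{tikzpicture}
\caption{A triangle of size $4$. Lane $0$ is above $\alpha_1$.}
\label{fig:triangle}
\end{figure}

\begin{lem}\label{lem:greedy}
If $k_\alpha<n$, then in $E_\sigma$ the box $Q_\ell$ has a gate of width at most $k_\alpha$ that runs within the lanes of $\alpha$.
\end{lem}

\begin{proof}
We try to build a triangle of size $k_\alpha+1$ greedily, treating the pairs $(p,s)$ in order of increasing $p+2s$. The \emph{predecessors} of $(p,s)$ are $(p-1,s)$, if $p\geq1$, and $(p+1,s-1)$, if $s\geq2$. Let $x_{p,s}$ be the first mark in lane $p$ that comes after the marks chosen for the predecessors. By the definition of $k_\alpha$, at some stage no such mark exists. We stop there.

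We claim that for every pair $(p,s)$ treated there is an embedded path, moving from left to right, with the following properties. It starts in lane $0$ on the left side of $Q_\ell$. It meets $E_\sigma$ in $p+2s-2$ points. It finishes in lane $p$ just before $x_{p,s}$, or near the far end of lane $p$ if $x_{p,s}$ does not exist.

For $(0,1)$, follow lane $0$. For any other pair, take the path of the predecessor whose mark comes last. For either predecessor, this path meets $E_\sigma$ in $p+2s-3$ points and finishes in a lane adjacent to lane $p$. Step into lane $p$ and follow it. By the choice of $x_{p,s}$, no mark is met before $x_{p,s}$. This proves the claim.

Now take the path of the pair $(p,s)$ at which we stopped. Extend it by $p$ steps back to lane $0$, and finish on the right side of $Q_\ell$. The result is a gate that meets $E_\sigma$ in $2(p+s-1)\leq2k_\alpha$ points.
\end{proof}

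\subsection{The cost of the triangles}
On each of the $\nu$ circles that carry a loop, single out one ear of $\cA$. Call the set of these $\nu$ ears $\cA_0$. Put
\[ f(k)=\binom k2-\half{k},\qquad g(k)=\binom k2+\half{k}. \]

\begin{lem}\label{lem:cost}
We have
\[ |\sigma|\geq\frac12\sum_{\alpha\in\cA}k_\alpha^2\qquad\text{and}\qquad
\kappa(\sigma)\geq\sum_{\alpha\in\cA\setminus\cA_0}f(k_\alpha)+\sum_{\alpha\in\cA_0}g(k_\alpha). \]
\end{lem}

\begin{proof}
Choose a triangle of size $k_\alpha$ on each ear. A triangle of size $k$ has $k$ marks in lane $0$ and $\binom k2$ marks in the other lanes. These account for $k+2\binom k2=k^2$ distinct ends of segments of $\sigma$, all on the arcs $\alpha_1,\dots,\alpha_n$. Different ears have disjoint arcs, and each segment has two ends. This proves the first inequality.

Let $\tau\subseteq\sigma$ consist of the marks of the chosen triangles that are not in lane $0$. Then $|\tau|=\sum_\alpha\binom{k_\alpha}2$, and $\kappa(\sigma)\geq\kappa(\tau)$ by Lemma \ref{lem:states}(a). We count the circles of $s_A(E_\tau)$.

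Let $u_p$ be the Temperley--Lieb cup-cap generator on $\alpha_p$ and $\alpha_{p+1}$. The inequalities defining a triangle fix the order of its marks in any two adjacent lanes. So, for $k=k_\alpha$, the $B$-resolutions in $\tau$ turn the $n$ arcs of $\alpha$ into the crossingless tangle
\[ w_k=(u_1u_2\cdots u_{k-1})(u_1u_2\cdots u_{k-2})\cdots(u_1), \]
with $w_0$ and $w_1$ the identity. We claim that
\begin{equation}\label{eq:word}
w_k=u_1u_3\cdots u_{2\half{k}-1},
\end{equation}
with no closed circles. Indeed, for $p<k-1$, the isotopy $u_pu_{p+1}u_p=u_p$ and the commutation of distant generators give
\[ (u_pu_{p+1}\cdots u_{k-1})\,u_p=u_p\,(u_{p+2}\cdots u_{k-1}). \]
Now $w_k=(u_1\cdots u_{k-1})w_{k-1}$. Insert \eqref{eq:word} for $w_{k-1}$ and apply the last identity for $p=1,3,\dots$ in turn. The remaining bracket is $u_{k-1}$ if $k$ is even, and it is empty if $k$ is odd. This proves \eqref{eq:word} by induction. Thus $w_k$ has $\half{k}$ turnbacks at each end and $n-2\half{k}$ through strands.

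Consider a circle $C$ of $s_A(D)$ that carries a loop, and let $\alpha^0\in\cA_0$ be its distinguished ear. In an annulus around $C$, the $n$ copies of $C$ are replaced by the closure of a product of the tangles $w_{k_\alpha}$, one for each ear $\alpha\in\cA$ on $C$. An essential circle in this annulus uses a through strand of the tangle at $\alpha^0$. So there are at most $n-2\half{k_{\alpha^0}}$ essential circles. An inessential circle uses at least two turnbacks. So there are at most $\sum_{\alpha\subset C}\half{k_\alpha}$ inessential circles. All circles outside these $\nu$ annuli are unchanged. Therefore
\[ |s_A(E_\tau)|-|s_A(E)|\leq\sum_{\alpha\in\cA}\half{k_\alpha}-2\sum_{\alpha\in\cA_0}\half{k_\alpha}. \]
Subtracting this from $|\tau|$ gives the second inequality.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\sigma\subseteq Y$. For $\ell\in L$, let $k_\ell$ be the minimum of $k_\alpha$ over the ears of $\ell$ in $\cA$. Whenever $k_\ell<n$, Lemma \ref{lem:greedy} provides a gate for $Q_\ell$ of width at most $k_\ell$. These gates are disjoint from each other and from the other boxes. The functions $n^2-k^2$ and $U(k)$ are decreasing on $[0,n]$ and vanish at $k=n$. So Proposition \ref{prop:gates} shows that $\tH(E_\sigma)$ is $(\lambda_\sigma,\mu_\sigma)$-bounded, where
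\[ \lambda_\sigma=\sum_{\ell\in L}(n^2-k_\ell^2)\geq\frac12\sum_{\alpha\in\cA}(n^2-k_\alpha^2),\qquad
\mu_\sigma=\sum_{\ell\in L}U(k_\ell)\geq\frac12\sum_{\alpha\in\cA}U(k_\alpha). \]
The two inequalities hold because a loop has at most two ears.

The first part of Lemma \ref{lem:cost} now gives
\[ \lambda_\sigma+|\sigma|\geq \frac e2\,n^2. \]
For the quantum degree, let $\phi$ be either $f$ or $g$. Then
\[ \phi(k+1)-\phi(k)\leq k+1=\tfrac12\bigl(U(k)-U(k+1)\bigr), \]
and hence $\frac12U(k)+\phi(k)\geq\phi(n)$ for $0\leq k\leq n$. The second part of Lemma \ref{lem:cost} gives
\[ \mu_\sigma+\kappa(\sigma)\geq(e-\nu)f(n)+\nu g(n)=G_n(D). \]

These estimates hold for every $\sigma$. By Lemma \ref{lem:states}(b), $\tH(D^n_M)\cong\tH(E)$ is $(en^2/2,\,G_n(D))$-bounded for all large $M$. By Theorem \ref{thm:limit}, so is $\tH(D,n)$. The bound on $d(n)$ follows from \eqref{eq:euler}.
\end{proof}

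\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

For $e\geq2$, let $D_e$ be the closure of the $3$-braid $(b_1b_2)^{-e}$. It is a diagram of the torus link $T(3,-e)$, with $2e$ crossings and writhe $-2e$.

\begin{lem}\label{lem:De}
We have $|s_A(D_e)|=\nu(D_e)=1$ and $e(D_e)=e$.
\end{lem}

\begin{proof}
The $A$-resolution of each crossing is a cup-cap. Number the crossings along the braid modulo $2e$, and let $s^-$ and $s^+$ be the lower and upper ends of the $s$th segment. Tracing the state, we find a single circle, which visits the ends in the cyclic order
\[ \dots,\ s^-,\ (s-1)^+,\ (s+1)^-,\ s^+,\ (s+2)^-,\ \dots \]
The short ears of the odd-numbered segments are pairwise disjoint, so $e(D_e)\geq e$. Every ear contains at least four of the $4e$ ends, and ears of different loops with disjoint interiors are disjoint. A family containing both ears of one loop has only two members. So $e(D_e)\leq e$.
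\end{proof}

\subsection{The quantum degree}
The next computation is a case of the Rosso--Jones method \cite{RJ93}. Let $\epsilon\in\{0,1\}$ be the parity of $n$. By Lemma \ref{lem:De},
\begin{equation}\label{eq:GDe}
G_n(D_e)=\frac e2(n^2-2n)+n+\epsilon\Bigl(\frac e2-1\Bigr).
\end{equation}

\begin{lem}\label{lem:torus}
For $T(3,-e)$ we have $d(n)=h_n(D_e)+G_n(D_e)$ for all $n\geq1$.
\end{lem}

\begin{proof}
Let $V_a$ be the $(a+1)$-dimensional irreducible representation of $U_q(\mathfrak{sl}_2)$, and write $V_n^{\otimes3}=\bigoplus_aW_a\otimes V_a$, where $a\equiv n\pmod 2$. The $n$-colored Kauffman bracket of $D_e$ is
\[ \sum_a(-1)^a(q^{-a}+q^{2-a}+\dots+q^a)\operatorname{tr}\bigl((b_1b_2)^{-e}\big|_{W_a}\bigr). \]
The full twist $(b_1b_2)^3$ acts on $W_a$ by the scalar $\theta_a\theta_n^{-3}$, where $\theta_a=(-1)^aq^{-(a^2+2a)/2}$. So every eigenvalue of $(b_1b_2)^{-e}$ on $W_a$ is a cube root of unity times
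\[ q^{\,e(a^2+2a)/6-e(n^2+2n)/2}. \]
The $a$th summand is therefore zero or has lowest exponent $\frac e6(a^2+2a)-a-\frac e2(n^2+2n)$. As $e\geq2$, this exponent increases strictly when $a$ is replaced by $a+2$.

The smallest value of $a$ is $\epsilon$, and $\dim W_\epsilon=1+\epsilon$. A sum of one or two cube roots of unity is nonzero. Hence the bracket has lowest exponent $\epsilon(\frac e2-1)-\frac e2(n^2+2n)$. To obtain $d(n)-h_n(D_e)$ we add $\frac{n^2}2c(D_e)+n|s_A(D_e)|=en^2+n$. The result is \eqref{eq:GDe}.
\end{proof}

\subsection{The homological degree}
To locate the homology detected by Lemma \ref{lem:torus} we need a lower bound on $j$. Ng \cite[Theorem 1]{Ng05} proved that if a link $\mathcal L$ has a Legendrian representative $\Lambda$, then its Khovanov homology vanishes when the quantum degree minus the homological degree is less than the Thurston--Bennequin number $tb(\Lambda)$. In our notation, $Kh_{i,j}(\mathcal L)\otimes\Q=0$ for $j<tb(\Lambda)$.

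\begin{lem}\label{lem:ng}
If $\Lambda$ is a Legendrian representative of the oriented link of $D$, then $\tH_{i,j}(D,n)\otimes\Q=0$ for $j<n\bigl(|s_A(D)|+tb(\Lambda)-\omega(D)\bigr)$.
\end{lem}

\begin{proof}
Take $n$ nearby vertical translates of a front of $\Lambda$. They form the cable in the contact framing, whose Thurston--Bennequin number is $n^2tb(\Lambda)$. Let $N$ be the total number of full twists inserted in $D^n_M$. For large $M$, the link of $D^n_M$ is obtained from this Legendrian cable by inserting positive full twists on each component, $N+\omega(D)-tb(\Lambda)$ of them in all. Positive braids can be drawn in a front without cusps. So the link of $D^n_M$ has a Legendrian representative $\Lambda'$ with
\[ tb(\Lambda')=n^2tb(\Lambda)+n(n-1)\bigl(N+\omega(D)-tb(\Lambda)\bigr). \]
Also $\omega(D^n_M)=n^2\omega(D)+n(n-1)N$. Hence $tb(\Lambda')-\omega(D^n_M)=n(tb(\Lambda)-\omega(D))$. Now apply Ng's bound, \eqref{eq:shift} and Theorem \ref{thm:limit}.
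\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The link $T(3,-e)$ has a Legendrian representative with $tb=-3e$. For knots see \cite{EH01}. When $3$ divides $e$, take three translates of a Legendrian unknot with $tb=-e/3$.

By Lemma \ref{lem:torus} and \eqref{eq:euler}, we have $\tH_{i,j}(D_e,n)\otimes\Q\neq0$ for some $(i,j)$ with $i+j=G_n(D_e)$. Lemma \ref{lem:ng} gives $j\geq n(1-e)$. With \eqref{eq:GDe} and Theorem \ref{thm:main}, this yields
\[ \frac e2\,n^2\leq i\leq\frac e2\,n^2+\epsilon\Bigl(\frac e2-1\Bigr). \]
Hence $i=\lceil en^2/2\rceil$ if $n$ is even, and also for all $n$ if $e$ is $2$ or $3$.

Under split union of diagrams, $e$, $\nu$, $G_n$ and $d(n)-h_n$ are additive, and the rational shifted homology is multiplicative. For (a), take a split union of copies of $D_2$ and at most one copy of $D_3$. For (b), take the split union of $D_{e-2\nu+2}$ and $\nu-1$ copies of $D_2$.
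\end{proof}

\begin{rem}\label{rem:loops}
Many loops need not give a larger gap. For $r\geq2$, the closure $D$ of the $2$-braid word $b_1^rb_1^{-1}$ has $r+1$ loops. One second Reidemeister move turns it into an $A$-adequate diagram $D'$ with one more state circle. So $\tH(D,n)\cong\bh^{n^2}\bq^{-n}\tH(D',n)$. Since $\tH_{0,0}(D',n)\neq0$ by \cite{Roz14b}, the homology of $D$ is nonzero at $i=n^2$, $i+j=n^2-n$.
\end{rem}

\section{The Jones diameter}\label{sec:diam}

\begin{proof}[Proof of Corollary \ref{cor:diam}]
We have $h_n(D)=-c_-(D)n^2+O(n)$ and $G_n(D)=\frac12e(D)n^2+O(n)$. Applying Theorem \ref{thm:main} to $D$ and to $\overline D$ gives
\[ \operatorname{span}_qJ_K(q;n)\leq\Bigl(c(D)-\frac{e(D)+e(\overline D)}2\Bigr)n^2+O(n). \]
This is the first assertion. If $K$ is not adequate, a minimal diagram has $e(D)+e(\overline D)\geq2$, so $2c(K)-jd_K\geq2$. If $K$ is adequate, then $2c(K)-jd_K=0$ \cite[Theorem 1.1]{KL23}. The number $jd_K$ is rational, because the extreme degrees of $J_K(q;n)$ are eventually quadratic quasi-polynomials with rational coefficients \cite{Gar11}.

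It remains to realize every rational $r\geq2$. An untwisted Whitehead double of a nontrivial adequate knot $K'$ of writhe zero has crossing number $4c(K')+2$ and Jones diameter $8c(K')+2$ \cite[Section 5]{KL23}. This gives $r=2$.

For $r>2$, write $r=2+2b/a$ with $a,b$ positive integers. Consider the pretzel knot $P=P(q_0,q_1,\dots,q_{2a})$, where $q_1=\dots=q_{2a}=2b+1$ and $q_0$ is odd with $q_0<-1-b/a$. Its standard diagram is a reduced Montesinos diagram, so it has the minimal number of crossings \cite{LT88}. The crossings of the $q_0$ column have one sign and all the others have the opposite sign. Choose the mirror image in which the $q_0$ column is positive. The diagram is then $A$-adequate, so
\[ 2d(n)=-2(q_1+\dots+q_{2a})n^2+O(n). \]
Garoufalidis, Lee and van der Veen \cite[Theorem 1.2]{GLV20} computed the opposite extreme degree for odd pretzel knots of this form. If
\[ s=1+q_0+\Bigl(\sum_{t\geq1}\frac1{q_t-1}\Bigr)^{-1} \]
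is negative, then twice the highest exponent of $J_P(q;n)$ is $-2sn^2+O(n)$. In our case $s=1+q_0+b/a<0$. Therefore $jd_P=2c(P)-2-2b/a=2c(P)-r$.
\end{proof}

\begin{cor}\label{cor:sum}
Suppose that a knot $K$ has a diagram $D$ with $2c(D)-4<jd_K<2c(D)-2$. Then $c(K)=c(D)$, and $c(K\#K')=c(K)+c(K')$ for every adequate knot $K'$.
\end{cor}

\begin{proof}
The polynomial $J_{K\#K'}$ is $J_KJ_{K'}$ divided by the value of the unknot, and $J_{K'}(q;n)$ has span $c(K')n^2+O(n)$. So $jd_{K\#K'}=jd_K+2c(K')$. This is not an even integer, so $K\#K'$ is not adequate. Corollary \ref{cor:diam} gives
\[ c(K\#K')\geq\tfrac12jd_{K\#K'}+1>c(D)+c(K')-1. \]
Hence $c(K\#K')\geq c(D)+c(K')\geq c(K)+c(K')\geq c(K\#K')$, and equality holds throughout.
\end{proof}

The hypothesis holds for the pretzel knots above whenever $b<a$, for example for $P(-3,3,3,3,3)$. For these knots the strict inequality of \cite{KL23} gives a lower bound on $c(K\#K')$ that is one crossing short.

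\end{document}
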